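\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\hp}{\hat\partial}
\newcommand{\Th}{\Theta}

\title{Exact Gravity Actions for Matrix Models\\
with Arbitrary Poisson Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a single-trace matrix action of order $X^{10}$ whose
semi-classical limit on any four-dimensional brane is exactly
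$\int\!\sqrt G\,e^{2\sigma}\big(R[G]-\frac32(\pa\sigma)^2\big)$, where $G$ is
the effective metric and $e^\sigma$ the scale of non-commutativity. The Poisson
structure and the signature are arbitrary, and $G$ need not be close to the
induced metric. In dimension $2n$ there is a corresponding action of order
$X^{4n+2}$. We then determine all two-derivative actions for $G$ and $\sigma$
that polynomial matrix models can produce. In four dimensions the above action
is the only one below order $X^{18}$. The Einstein-Hilbert action of
$e^{4\sigma}G$ is obtained at order $X^{18}$, while that of $G$ is obtained from
a rational matrix action and from no polynomial one. We derive the equations of
motion, and show that Ricci-flat geometries with constant $\sigma$ are exact
solutions.
\end{abstract}

\tableofcontents

\section{Introduction and background}

In matrix models of Yang-Mills type \cite{IKKT,St08}, space-time is a
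symplectic brane $\cM\subset\R^D$. It carries an induced metric $g_{\mu\nu}$
and a Poisson tensor $\theta^{\mu\nu}$, and matter propagates in the effective
metric $G^{\mu\nu}=e^{-\sigma}\theta^{\mu\alpha}\theta^{\nu\beta}g_{\alpha\beta}$.
It is natural to ask whether the Einstein-Hilbert action of $G$ can be written
in terms of the matrices.

Blaschke and Steinacker found a term of order $X^{10}$ which gives
$\int\!\sqrt g\,e^{2\sigma}R$ when $G=g$ \cite{BS1}. In \cite{BS2} they allowed
$h=G-g\neq0$, and obtained an intrinsic action whose semi-classical limit is
proportional to
\begin{equation}\label{old}
\int\! d^4x\sqrt g\,e^{2\sigma}\big(R[g]-3R^{\mu\nu}[g]h_{\mu\nu}\big)
+\mathcal O(\pa h^2).
\end{equation}
This differs from an action for $G$ and $\sigma$ already at first order in $h$.
Moreover, small $h$ requires a complex Poisson tensor in Minkowski signature,
and the condition $h=0$ is in tension with constant $\sigma$ \cite{BS2,BS3}.

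Subsequent work has clarified the geometry in several directions. Steinacker
\cite{St12} introduced over-complete frames and computed the curvature of $G$
for branes on which $G^{\mu\rho}g_{\rho\nu}$ is covariantly constant. Arnlind,
Hoppe and Huisken \cite{AHH,AH} wrote the curvature of the induced metric as a
rational function of Nambu brackets, and gave Poisson bracket formulas for
almost (para-)K\"ahler manifolds. For a frame with as many vector fields as
space-time dimensions, the Einstein-Hilbert term can be expressed through the
Weitzenb\"ock torsion \cite{FS}. In that form it is induced at one loop on
backgrounds with fuzzy extra dimensions \cite{St23,St26}. To our knowledge, no
polynomial matrix action has been given that reduces exactly to a curvature
action for $G$ on a general brane.

Here we remove the restriction on $h$ altogether, without raising the order of
the action. The main results are the following.
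\begin{itemize}
\item The explicit $\mathcal O(X^{10})$ action \eqref{S10} reduces exactly to
the Brans-Dicke action for $G$, with scalar $e^{2\sigma}$ and
$\omega_{\rm BD}=3/8$. This follows from a pointwise curvature identity valid
in every even dimension $2n\geq4$ (Theorems \ref{thm:id} and \ref{thm:10}).
\item We classify the two-derivative actions for $G$ and $\sigma$ that arise
from polynomial matrix actions (Theorem \ref{thm:class}). It follows that the
order $X^{10}$ is minimal and that the value $3/8$ cannot be changed at this
order. We also find the matrix actions for pure Einstein gravity
(Corollary \ref{cor:EH}).
\item We obtain the full equations of motion (Theorem \ref{thm:eom}), and an
exact Schwarzschild solution with real $\theta^{\mu\nu}$ and constant $\sigma$.
\end{itemize}

That the curvature is a \emph{rational} function of Poisson brackets is to be
expected from \cite{AHH,AH}, since the Nambu bracket is a Pfaffian of Poisson
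brackets. It is also known that gravitational Lagrangians become polynomial in
suitable metric densities \cite{Peres,Kat}. The difficulty is to clear all
denominators with a single power of the determinant $\det(\theta g)$, and to do
so using brackets only, including the terms that involve the normal bundle.

Section \ref{sec:geo} sets up the geometry and expresses the scalar curvature
through the Hamiltonian vector fields of the embedding functions. The actions
are constructed and classified in Section \ref{sec:act}, and their solutions
are discussed in Section \ref{sec:eom}. The Appendix contains the algebra
specific to four dimensions.

\section{Branes and their effective geometry}\label{sec:geo}

\subsection{Basic ingredients}

We use the framework of \cite{St08,BS2}. The Hermitian matrices $X^a$,
$a=1,\dots,D$, quantize embedding functions $x^a:\cM\to\R^D$ on a symplectic
manifold of dimension $2n\geq4$. Latin indices are contracted with a flat metric
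$\eta_{ab}$ of any signature. We assume that
$g_{\mu\nu}=\pa_\mu x^a\pa_\nu x_a$ is non-degenerate. The semi-classical
limit, denoted by $\sim$, is defined by
\begin{equation}
[\Phi,\Psi]\sim i\{\phi,\psi\}=i\theta^{\mu\nu}\pa_\mu\phi\,\pa_\nu\psi,
\qquad
(2\pi)^n\Tr\Phi\sim\int\rho\,\phi,
\qquad \rho=\sqrt{\det\theta^{-1}_{\mu\nu}} .
\end{equation}
All results of this paper concern this limit. The effective metric is
\begin{equation}
G^{\mu\nu}=e^{-\sigma}\gamma^{\mu\nu},\qquad
\gamma^{\mu\nu}=\theta^{\mu\alpha}\theta^{\nu\beta}g_{\alpha\beta},\qquad
\sqrt G=e^{\sigma}\rho ,
\end{equation}
where $\sqrt G=|\det G_{\mu\nu}|^{1/2}$. Our building blocks are
\begin{equation}\label{blocks}
\begin{aligned}
\cD_a\Phi&=-i[X_a,\Phi], & \Th_{ab}&=\cD_aX_b, & H^{ab}&=(\Th^2)^{ab},\\
T_{abc}&=\cD_a\Th_{bc}, & J_a&=\cD^b\Th_{ba}=-[X^b,[X_b,X_a]] .
\end{aligned}
\end{equation}
We use the same symbols for their semi-classical limits, so that
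$\cD_a=\{x_a,\cdot\}$.

A \emph{bracket polynomial} is a polynomial in nested Poisson brackets of the
$x^a$, with all indices contracted by $\eta_{ab}$. Replacing brackets by
commutators and symmetrizing the products turns it into a Hermitian matrix. Its
trace is invariant under gauge transformations, rotations and translations of
the $X^a$. We call such a trace a \emph{polynomial matrix action}, and its
degree in $X$ its \emph{order}.

\paragraph{Notation.}
The symbol $\tr$ denotes a trace over indices. We write
$|\cD\phi|^2=\cD_a\phi\,\cD^a\phi=\gamma^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi$ and
$(\pa\sigma)^2=G^{\mu\nu}\pa_\mu\sigma\,\pa_\nu\sigma$. Boundary terms are
dropped, and $A\simeq B$ means that $\rho(A-B)$ is a divergence. In particular
$\cD_a\phi\simeq0$, since Hamiltonian vector fields preserve $\rho$.

\subsection{Relations from the characteristic polynomial}

The non-zero eigenvalues of the $D\times D$ matrix $\Th$ are those of
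$\theta g$. We define polynomials $c_k$ in $\Th$ by
\begin{equation}
\det(1+t\Th)=\sum_{k=0}^nc_kt^{2k},\qquad
\Delta:=c_n=\det(\theta g),\qquad u:=\log|\Delta| .
\end{equation}
Thus $\Delta$ is a bracket polynomial of order $4n$. For $n=2$ we have
$c_1=-\frac12\tr\Th^2$ and $\Delta=\frac12c_1^2-\frac14\tr\Th^4$. Taking
determinants in the definitions of $\gamma$ and $G$ gives
\begin{equation}\label{vol}
\sqrt\gamma=\rho\,e^{-u/2},\qquad |\Delta|=e^{2(n-1)\sigma}.
\end{equation}

Let $P^{ab}=g^{\mu\nu}\pa_\mu x^a\pa_\nu x^b$ be the tangential projector, and
set
\begin{equation}
\chi_j(z)=\sum_{k=0}^jc_kz^{2(j-k)},\qquad
\chi(z)=\chi_n(z)=z^2\chi_{n-1}(z)+\Delta .
\end{equation}
The matrix $\Th$ vanishes on the normal space, and $\chi$ is its characteristic
polynomial on the tangent space. The Cayley-Hamilton theorem therefore gives
\begin{equation}\label{CH}
\Th^2\chi_{n-1}(\Th)=-\Delta P .
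\end{equation}
We will also need the divided difference
\begin{equation}\label{q}
q(z,w):=\frac{\chi(z)-\chi(w)}{z^2-w^2}
=\sum_{j=0}^{n-1}z^{2(n-1-j)}\chi_j(w).
\end{equation}
The second form follows by telescoping, using $\chi_{j+1}=w^2\chi_j+c_{j+1}$.

\subsection{Curvature from an over-complete frame}

In this subsection $\eta_{ab}=\delta_{ab}$. Other signatures are recovered in
Theorem \ref{thm:id}. Write $\cD_a=E_a^\mu\pa_\mu$, and let
$\hp_a=g^{\mu\nu}\pa_\mu x_a\pa_\nu$ be the tangential gradient. Then
\begin{equation}
E_a^\mu E^{a\nu}=\gamma^{\mu\nu},\qquad
\gamma(E_a,E_b)=P_{ab},\qquad \cD_a=\Th_{ab}\hp^b .
\end{equation}
The Hamiltonian vector fields of two functions $\phi,\psi$ have
$\gamma$-product $g^{\mu\nu}\pa_\mu\phi\,\pa_\nu\psi$. Since $[E_a,E_b]$ is the
Hamiltonian vector field of $\Th_{ab}$, it follows that
\begin{equation}
F_{abc}:=\gamma([E_a,E_b],E_c)=\hp_c\Th_{ab}.
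\end{equation}

At a given point we rotate the axes of $\R^D$ so that $i,j,k,l$ label tangential
directions and $r$ labels normal directions. At that point the $E_i$ are
$\gamma$-orthonormal and $E_r=0$. The second fundamental form consists of the
symmetric matrices $(K_r)_{jk}=\hp_jP_{rk}$. We define
\begin{equation}
\cK_1=\sum_r\tr(\Th K_rK_r\Th^T),\qquad
\cK_2=\sum_r\tr(\Th K_r\Th K_r).
\end{equation}

\begin{lemma}\label{lem:R}
We have $F_{ab}{}^b=\frac12\cD_au$, and
\begin{equation}\label{Rframe}
R[\gamma]=\cD^a\cD_au-\tfrac14|\cD u|^2
-\tfrac14F_{abc}F^{abc}-\tfrac12F_{abc}F^{acb}+\tfrac12(\cK_1-\cK_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nabla$ and $\dv$ refer to $\gamma$. Since $E_a$ preserves $\rho$,
\eqref{vol} gives $\dv E_a=-\frac12\cD_au$. The Lie derivative of
$\gamma^{\mu\nu}$ along $E_a$ is $[E_a,E_b]\otimes E^b+E^b\otimes[E_a,E_b]$.
Its trace is $2F_{ab}{}^b=-2\dv E_a$, which proves the first statement.

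From $\nabla_\mu(E_a^\mu E^{a\nu})=0$ we get
$\nabla_{E_a}E^a=\frac12(\cD_au)E^a$. Now sum the Ricci identity
\[
{\rm Ric}(V,V)=\dv(\nabla_VV-V\dv V)+(\dv V)^2-\nabla_\mu V^\nu\nabla_\nu V^\mu
\]
over $V=E_a$. The divergence term is
$\dv\big((\cD_au)E^a\big)=\cD^a\cD_au-\frac12|\cD u|^2$, so that
\begin{equation}\label{tau}
R[\gamma]=\cD^a\cD_au-\tfrac14|\cD u|^2-\tau,\qquad
\tau=\nabla_\mu E_a^\nu\nabla_\nu E^{a\mu}.
\end{equation}

Put $W_{bac}=\gamma(\nabla_{E_b}E_a,E_c)$, which vanishes if $b$ or $c$ is
normal. It satisfies $F_{abc}=W_{abc}-W_{bac}$ and
$W_{bac}+W_{bca}=\cD_bP_{ac}$. Because $P\,dP\,P=0$, we obtain
\[
W_{ijk}=-W_{ikj},\qquad W_{irk}=F_{irk}=-F_{rik}=(\Th K_r)_{ik}.
\]
Set $w_1=W_{ijk}W_{ijk}$ and $w_2=W_{ijk}W_{kji}$. The antisymmetry of $W_{ijk}$
gives $F_{ijk}F_{ijk}=2w_1-2w_2$ and $F_{ijk}F_{ikj}=3w_2-w_1$. Including the
normal components,
\[
\tau=w_2+\cK_2,\qquad
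F_{abc}F^{abc}=2w_1-2w_2+2\cK_1,\qquad
F_{abc}F^{acb}=3w_2-w_1+\cK_2 .
\]
Eliminating $w_1$ and $w_2$ and inserting the result in \eqref{tau} proves
\eqref{Rframe}.
\end{proof}

For $D=2n$ the terms $\cK_1$ and $\cK_2$ are absent, and \eqref{Rframe} is the
familiar teleparallel formula, cf.\ \cite{FS}.

\section{Curvature terms in the matrix model}\label{sec:act}

\subsection{Four bracket polynomials}

Let $N=\Th^{\wedge n}/n!\in\Lambda^{2n}\R^D$, with the standard inner product on
the exterior algebra. Let $e_{2n}(A)$ be the coefficient of $t^{2n}$ in
$\det(1+tA)$, and define matrices $M_a$ by $(M_a)_{bc}=T_{bac}$. The following
are bracket polynomials of order $4n+2$:
\begin{subequations}\label{Is}
\begin{align}
I_1&=\chi_{n-1}(\Th)^{cd}\,T_{cab}T_d{}^{ab},\\
I_2&=\langle\cD_aN,\cD^aN\rangle,\\
I_3&=\eta^{ab}\,\pa_s\pa_t\,e_{2n}(\Th+sM_a+tM_b)\big|_{s=t=0},\\
I_4&=\sum_{j=0}^{n-1}\big(\Th^{2(n-j)-1}\big)^{da}\,\chi_j(\Th)^{bc}\,
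\{\Th_{ab},\Th_{cd}\}.
\end{align}
\end{subequations}

\begin{lemma}\label{lem:I}
In Euclidean signature,
\begin{equation}
\begin{aligned}
I_1&=\Delta F_{abc}F^{abc}, &
I_2&=\Delta\big(\tfrac14|\cD u|^2+\cK_1\big),\\
I_3&=\Delta\big(\tfrac14|\cD u|^2-F_{abc}F^{acb}\big), &
I_4&=-\Delta\cK_2 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $I_1$, insert $T_{cab}=\Th_{ce}F_{ab}{}^e$ and use \eqref{CH}.

For $I_2$, write $N=\pm\Delta^{1/2}\nu$, where $\nu$ is the unit tangent
$2n$-vector. Let $\nu_{kr}$ be obtained from $\nu$ by replacing the $k$-th
tangent basis vector by the $r$-th normal one. Then
$\cD_i\nu=\sum_{k,r}(\Th K_r)_{ik}\nu_{kr}$. The $\nu_{kr}$ are orthonormal and
orthogonal to $\nu$, which gives the formula.

For $I_3$, note that $M_a=\Th F_a$ with $(F_a)_{bc}=F_{acb}$. The range of
$\Th(1+sF_a)$ is tangential, so $e_{2n}$ of this matrix is the determinant of
its tangential block. This equals $\Delta\det(1+sPF_aP)$. Taking two derivatives
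and summing over $a$ gives
$\Delta(F_{ab}{}^bF^{ac}{}_c-F_{abc}F^{acb})$. Now apply the first statement of
Lemma \ref{lem:R}.

For $I_4$, we may assume by continuity that the non-zero eigenvalues of $\Th$
are simple. Let $\Pi_z$ be the spectral projectors of $\Th$, with $\Pi_0=1-P$.
By \eqref{q},
\begin{equation}
I_4=\sum_{z\neq0}\sum_w z\,q(z,w)\,
\theta^{\mu\nu}\tr(\Pi_z\,\pa_\mu\Th\,\Pi_w\,\pa_\nu\Th).
\end{equation}
All terms with $w\neq0$ vanish, for one of three reasons.
\begin{itemize}
\item If $w\neq\pm z$, then $q(z,w)=0$ because $\chi(z)=\chi(w)=0$.
\item If $w=z$, the trace is symmetric in $\mu,\nu$.
\item If $w=-z$, write $\Pi_z=v\bar v^T$ and $\Pi_{-z}=\bar vv^T$. The trace
contains the factor $\bar v^T\pa_\mu\Th\,\bar v$, which vanishes because
$\pa_\mu\Th$ is antisymmetric.
\end{itemize}
For $w=0$ we have $z\,q(z,0)=-\Delta/z$. Differentiating $\Th\Pi_0=\Pi_0\Th=0$
shows that $\pa_\mu\Th\,\Pi_0\,\pa_\nu\Th=\Th\,\pa_\mu P\,\pa_\nu P\,\Th$. Hence
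\[
I_4=-\Delta\,\theta^{\mu\nu}\tr(\Th\,\pa_\mu P\,\pa_\nu P)
=-\Delta\sum_r\Th_{jl}\Th_{ki}(K_r)_{ji}(K_r)_{lk}=-\Delta\cK_2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:id}
Define the bracket polynomial
\begin{equation}
L=\tfrac12(I_2+I_3+I_4)-\tfrac14I_1
\end{equation}
of order $4n+2$. On every brane of dimension $2n\geq4$, in any signature and
codimension,
\begin{equation}\label{main}
\Delta\Big(R[\gamma]+\tfrac32|\cD u|^2\Big)=L+\cD^a\cD_a\Delta .
\end{equation}
\end{theorem}

\begin{proof}
In Euclidean signature, Lemmas \ref{lem:R} and \ref{lem:I} give
$L=\Delta\big(R[\gamma]-\cD^a\cD_au+\frac12|\cD u|^2\big)$. Adding
$\cD^a\cD_a\Delta=\Delta(\cD^a\cD_au+|\cD u|^2)$ yields \eqref{main}.

In Darboux coordinates, \eqref{main} multiplied by a power of $\Delta$ is a
polynomial identity in the derivatives of $x^a$ at one point. It holds on an
open set of real values, and therefore for all complex values. Multiplying some
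of the $x^a$ by $i$ gives any other signature.
\end{proof}

To express the result in terms of $G$, we use the conformal transformation law
\[
R[\gamma]=e^\sigma\Big(R[G]+(2n-1)\Box_G\sigma
-\tfrac12(2n-1)(n-1)(\pa\sigma)^2\Big)
\]
together with \eqref{vol}. For arbitrary functions $f(\Delta)$ and
$\kappa(\Delta)$, one partial integration gives
\begin{multline}\label{toG}
\int\rho\,\big(fR[\gamma]+\kappa|\cD u|^2\big)\\
=\int\!\sqrt G\,\Big(fR[G]
+\big[4(n-1)^2\kappa-2(n-1)(2n-1)(\Delta f'+\tfrac14f)\big](\pa\sigma)^2\Big).
\end{multline}
With $\epsilon=\operatorname{sign}\Delta$, Theorem \ref{thm:id} thus implies
\begin{equation}\label{anyn}
(2\pi)^n\Tr L\;\sim\;\epsilon\int\!\sqrt G\,e^{2(n-1)\sigma}
\Big(R[G]+\tfrac12(n-1)(2n-7)(\pa\sigma)^2\Big).
\end{equation}

\subsection{The $\mathcal O(X^{10})$ action}

In four dimensions, $L$ can be simplified by partial integration.

\begin{theorem}\label{thm:10}
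With the matrices \eqref{blocks} and $c_1=-\frac12H^a{}_a$, let
\begin{equation}\label{S10}
\begin{aligned}
S_{10}=\Tr\Big(&c_1\big(J_aJ^a-\tfrac12T_{abc}T^{abc}\big)
+H^{ab}\big(2T_{abc}J^c-T_{acd}T_b{}^{cd}+\tfrac12J_aJ_b\big)\\
&-\Th^{ab}\Th^{cd}T_{bec}T_d{}^e{}_a
-\tfrac12J_a\Th^{ab}\cD_bc_1+\tfrac18\cD_ac_1\cD^ac_1\Big).
\end{aligned}
\end{equation}
On every four-dimensional brane,
\begin{equation}\label{BD}
S_{10}\;\sim\;\frac{\epsilon}{(2\pi)^2}\int\! d^4x\sqrt G\;e^{2\sigma}
\Big(R[G]-\tfrac32(\pa\sigma)^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
The Appendix shows that the integrand of \eqref{S10} is $\simeq L$. The claim is
then \eqref{anyn} for $n=2$.
\end{proof}

This is the Brans-Dicke action \cite{BD} with scalar field $e^{2\sigma}$ and
$\omega_{\rm BD}=3/8$. In contrast to \eqref{old}, it has no remainder, and the
induced metric and the orientation of $\theta^{\mu\nu}$ have dropped out. It
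applies in particular to real Poisson structures in Minkowski signature, where
$\epsilon=-1$.

The relation with \cite{BS1,BS2} is as follows. For $G=g$ one has
$c_1=2e^\sigma$, so that adding $\frac38\Tr\cD_ac_1\cD^ac_1$ to $S_{10}$ cancels
the kinetic term of $\sigma$ and leaves $\int\!\sqrt g\,e^{2\sigma}R$. We show
next that no polynomial term achieves this cancellation for general
$\theta^{\mu\nu}$.

\subsection{Classification and minimal order}

Up to a divergence, the general covariant two-derivative action for $G$ and
$\sigma$ has the form $\int\!\sqrt G\,\big(a(\sigma)R[G]+b(\sigma)(\pa\sigma)^2\big)$.
By \eqref{toG}, it can be written uniquely as
\begin{equation}\label{gen}
\int\rho\,\big(f(\Delta)R[\gamma]+\kappa(\Delta)|\cD u|^2\big).
\end{equation}
We fix the signatures of $\eta_{ab}$ and of the brane, and take $f$ and $\kappa$
to be smooth on the half-line $\epsilon\Delta>0$.

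\begin{theorem}\label{thm:class}
Let $D>2n\geq4$. The action \eqref{gen} is the semi-classical limit of a
polynomial matrix action if and only if $f$ and $\kappa$ are polynomials with
\begin{equation}\label{cond}
f(0)=\kappa(0)=0,\qquad \kappa'(0)=\tfrac32f'(0).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that \eqref{cond} holds, so that $f=\Delta p_1$ and
$\kappa=\frac32f+\Delta^2p_2$ with polynomials $p_1,p_2$. By \eqref{main}, the
integrand equals the bracket polynomial
$p_1(\Delta)(L+\cD^a\cD_a\Delta)+p_2(\Delta)|\cD\Delta|^2$.

For the converse, choose Darboux coordinates with
$\theta^{12}=\theta^{34}=\dots=1$. A bracket polynomial is then a polynomial
with constant coefficients in the derivatives of $x^a$. If we linearize its
Euler-Lagrange equations around a linear embedding, the coefficients are
polynomials in the entries of that embedding. We test this property on the
branes
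\begin{equation}\label{family}
x^\mu=t\,y^\mu+\delta^\mu_3\,\psi(y^1)\quad(\mu\leq2n),\qquad
x^{2n+1}=\varphi(y^1),\qquad t>0,
\end{equation}
with all other $x^a$ equal to zero. We begin with Euclidean signature, and use
dots for derivatives with respect to $y^1$.

The induced metric is $t^2\delta_{\mu\nu}$, except for
$g_{11}=t^2+\dot\varphi^2+\dot\psi^2$ and $g_{13}=t\dot\psi$. Hence
\[
\Delta=t^{4n-2}(t^2+\dot\varphi^2),\qquad
\tr(g^{-1}\dot g)^2=\dot u^2+\frac{2\ddot\psi^2}{t^2+\dot\varphi^2}.
\]
Moreover $\gamma^{1\nu}=t^2\delta^{1\nu}$, and $\gamma$ depends only on $y^1$.
The scalar curvature of such a metric is
$-t^2\big(2\tr\dot B+(\tr B)^2+\tr B^2\big)$, where
$B^\mu{}_\nu=\frac12\gamma^{\mu\alpha}\dot\gamma_{\alpha\nu}$. Here
$\tr B=-\frac12\dot u$ and $\tr B^2=\frac14\tr(g^{-1}\dot g)^2$, so that
\[
R[\gamma]=t^2\Big(\ddot u-\frac12\dot u^2
-\frac{\ddot\psi^2}{2(t^2+\dot\varphi^2)}\Big).
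\]
After one partial integration, the Lagrangian of \eqref{gen} becomes
\begin{equation}\label{red}
4t^{8n-2}\,p(\Delta)\,\dot\varphi^2\ddot\varphi^2
-\frac{t^{4n}}2\,\frac{f(\Delta)}{\Delta}\,\ddot\psi^2,
\qquad
p:=\frac{\kappa-\Delta f'-\frac12f}{\Delta^2}.
\end{equation}

Linearize around $\varphi=s\,y^1$, $\psi=0$, where
$\Delta=\Delta_0:=t^{4n-2}(t^2+s^2)$. The coefficients of the fourth derivatives
in the Euler-Lagrange equations are proportional to $s^2p(\Delta_0)$ and
$f(\Delta_0)/\Delta_0$. For fixed $t$, both must be polynomials in $s$. They are
even in $s$, and the first vanishes at $s=0$. Therefore $p$ and $f/\Delta$
coincide with polynomials in $\Delta$ on $[t^{4n},\infty)$. Since $t$ is
arbitrary, they are polynomials on the whole half-line. Now
$\kappa=\Delta f'+\frac12f+\Delta^2p$ gives \eqref{cond}.

In other signatures only signs change, and
$\Delta_0=\epsilon\,t^{4n-2}(t^2\pm s^2)$. For the lower sign we restrict to
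$|s|<t$. The argument then applies on the intervals
$0<\epsilon\Delta\leq t^{4n}$, which again exhaust the half-line.
\end{proof}

The terms $\Delta^kR[\gamma]$ and $\Delta^k|\cD u|^2$ have degree $4nk+2$ in
$x^a$. Hence no non-zero action \eqref{gen} occurs below order $4n+2$, and below
order $8n+2$ only multiples of \eqref{anyn} occur. In four dimensions, the
complete list consists of the finite linear combinations of
\begin{equation}\label{list}
\int\!\sqrt G\,e^{2\sigma}\big(R[G]-\tfrac32(\pa\sigma)^2\big),\qquad
\int\!\sqrt G\,e^{2k\sigma}R[G],\qquad
\int\!\sqrt G\,e^{2k\sigma}(\pa\sigma)^2\qquad(k\geq2).
\end{equation}
In particular, $\int\!\sqrt G\,e^{2\sigma}R[G]$ cannot be obtained exactly at any
order.

\subsection{Pure Einstein-Hilbert terms}

Because \eqref{main} holds pointwise, it can be multiplied by functions of
$\Delta$. For this purpose one must use $L$ itself, rather than the partially
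integrated form \eqref{S10}.

\begin{corollary}\label{cor:EH}
Let $2n=4<D$.
\begin{enumerate}
\item[(i)] With $\tilde G_{\mu\nu}=e^{4\sigma}G_{\mu\nu}$,
\begin{equation}
S_{18}:=\Tr\big(\Delta L+\tfrac{55}8\,\cD_a\Delta\,\cD^a\Delta\big)
\sim\frac1{(2\pi)^2}\int\!\sqrt{\tilde G}\,R[\tilde G].
\end{equation}
No polynomial action of order less than $18$ gives the Einstein-Hilbert action
of a metric $\Omega(\sigma)G_{\mu\nu}$.
\item[(ii)] If the matrix $\Delta$ is invertible, then
\begin{equation}
S_{\rm EH}:=\Tr\big(\Delta^{-1}L
-\tfrac18\,\Delta^{-1}\cD_a\Delta\,\Delta^{-1}\cD^a\Delta\big)
\sim\frac1{(2\pi)^2}\int\!\sqrt G\,R[G].
\end{equation}
No polynomial action has this limit.
\end{enumerate}
\end{corollary}

\begin{proof}
For $f(\Delta)>0$, the metric $fG_{\mu\nu}$ equals
$f|\Delta|^{1/2}\gamma_{\mu\nu}$. By the conformal transformation law, its
Einstein-Hilbert action is \eqref{gen} with
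\begin{equation}\label{kEH}
\kappa=\frac{3(\Delta f'+\frac12f)^2}{2f}.
\end{equation}
For $f=\Delta^k$, let $\kappa=\kappa_0\Delta^k$. Then \eqref{main} and a partial
integration give
\[
\Delta^k\big(R[\gamma]+\kappa_0|\cD u|^2\big)\simeq
\Delta^{k-1}L+\big(\kappa_0-k-\tfrac12\big)\Delta^{k-2}|\cD\Delta|^2 .
\]
By \eqref{kEH}, $\kappa_0=\frac{75}8$ for $k=2$ and $\kappa_0=\frac38$ for
$k=0$. This proves both formulas.

The choice $f=1$ violates \eqref{cond}. If $f$ is a polynomial with $f(0)=0$ and
$f'(0)\neq0$, then \eqref{kEH} gives $\kappa'(0)=\frac{27}8f'(0)$, which also
violates \eqref{cond}. Thus $f$ must have degree at least two, and the order is
at least $18$.
\end{proof}

\section{Equations of motion and exact solutions}\label{sec:eom}

Let $2n=4$. We add a polynomial potential and consider
$S=\epsilon S_{10}-\Tr V(\epsilon\Delta)$, so that
\begin{equation}\label{full}
(2\pi)^2S\sim\int\!\sqrt G\,\Big(e^{2\sigma}\big(R[G]-\tfrac32(\pa\sigma)^2\big)
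-U(\sigma)\Big),\qquad U=e^{-\sigma}V(e^{2\sigma}).
\end{equation}
If $G$ and $\sigma$ were independent, the variation of the right-hand side would
be $\int\!\sqrt G\,(\cE_{\mu\nu}\delta G^{\mu\nu}+\cE\,\delta\sigma)$, with the
Brans-Dicke expressions
\begin{align}
\cE_{\mu\nu}&=e^{2\sigma}\big(R_{\mu\nu}-\tfrac12RG_{\mu\nu}\big)
+(G_{\mu\nu}\Box_G-\nabla_\mu\nabla_\nu)e^{2\sigma}\nonumber\\
&\quad-\tfrac32e^{2\sigma}\big(\pa_\mu\sigma\pa_\nu\sigma
-\tfrac12G_{\mu\nu}(\pa\sigma)^2\big)+\tfrac12UG_{\mu\nu},\\
\cE&=e^{2\sigma}\big(2R+3\Box_G\sigma+3(\pa\sigma)^2\big)-U'(\sigma).
\end{align}
Here all curvatures and derivatives refer to $G$. The actual variables are the
$x^a$ on the fixed symplectic manifold, and by a \emph{solution} we mean a
stationary point of the semi-classical action under their compactly supported
variations.

An embedding is called \emph{free} if the ten normal vectors $K^a_{\mu\nu}$,
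$\mu\leq\nu$, of its second fundamental form are linearly independent
everywhere. This requires $D\geq14$.

\begin{theorem}\label{thm:eom}
Let $\cM$ be connected, and set
$Z_{\mu\nu}=\cE_{\mu\nu}-\frac12\cE G_{\mu\nu}$ and
$\bar Z_{\mu\nu}=Z_{\mu\nu}-\frac12G_{\mu\nu}G^{\alpha\beta}Z_{\alpha\beta}$.
\begin{enumerate}
\item[(i)] The equations of motion of \eqref{full} are
\begin{equation}\label{eom}
\pa_\beta\big(\rho\,\theta^{\alpha\mu}\theta^{\beta\nu}\bar Z_{\mu\nu}\,
\pa_\alpha x^a\big)=0 .
\end{equation}
They follow from $Z_{\mu\nu}=0$, and are equivalent to it for free embeddings.
\item[(ii)] $Z_{\mu\nu}=0$ holds if and only if $(G,\sigma)$ solves the
Brans-Dicke equations with potential $U-\lambda e^{-\sigma}$ for some constant
$\lambda$.
\item[(iii)] For constant $\sigma$, the equation $Z_{\mu\nu}=0$ is equivalent to
$R_{\mu\nu}[G]=\frac1{10}e^{-2\sigma}(U+U')G_{\mu\nu}$.
\item[(iv)] A brane with Ricci-flat $G$ solves $S_{\rm EH}$, and a brane with
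Ricci-flat $\tilde G$ solves $S_{18}$. For free embeddings there are no other
solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\rho=e^{-\sigma}\sqrt G$ is fixed, we have
$\delta\sigma=-\frac12G_{\mu\nu}\delta G^{\mu\nu}
=\frac12\gamma_{\mu\nu}\delta\gamma^{\mu\nu}$. The variation is therefore
\[
\int\!\sqrt G\,Z_{\mu\nu}\delta G^{\mu\nu}
=\int\rho\,\bar Z_{\mu\nu}\delta\gamma^{\mu\nu},\qquad
\delta\gamma^{\mu\nu}
=2\theta^{\alpha(\mu}\theta^{|\beta|\nu)}\pa_\alpha x_a\,\pa_\beta\delta x^a .
\]
This gives \eqref{eom}, whose normal component is
$\theta^{\alpha\mu}\theta^{\beta\nu}\bar Z_{\mu\nu}K^a_{\alpha\beta}=0$. For a
free embedding it implies $\bar Z=0$, and hence $Z=0$. This proves (i).

Diffeomorphism invariance of the right-hand side of \eqref{full} gives
$2\nabla^\mu\cE_{\mu\nu}+\cE\pa_\nu\sigma=0$. If $Z=0$, it follows that
$e^\sigma\cE$ is a constant $\lambda$. Thus $Z=0$ is equivalent to
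$\cE=\lambda e^{-\sigma}$ and
$\cE_{\mu\nu}=\frac12\lambda e^{-\sigma}G_{\mu\nu}$, which is (ii).

For constant $\sigma$ we have
$Z_{\mu\nu}=e^{2\sigma}(R_{\mu\nu}-\frac32RG_{\mu\nu})+\frac12(U+U')G_{\mu\nu}$.
Solving the trace for $R$ gives (iii).

For (iv), note that $G^{\mu\nu}=|\Delta|^{-1/2}\gamma^{\mu\nu}$ and
$\tilde G^{\mu\nu}=|\Delta|^{-5/2}\gamma^{\mu\nu}$. At fixed $\rho$, the map
$\gamma^{\mu\nu}\mapsto|\Delta|^{-k}\gamma^{\mu\nu}$ has invertible differential
unless $k=\frac14$. The argument for (i) therefore applies with the Einstein
tensor in place of $Z_{\mu\nu}$.
\end{proof}

Equation \eqref{eom} is of Regge-Teitelboim type \cite{RT}, and the use of free
embeddings is known from that setting \cite{BDB}. The integration constant in
(ii) is the usual one of theories invariant under volume-preserving
diffeomorphisms \cite{LV}.

\paragraph{Ricci-flat solutions.}
Take $V=0$, and let $G$ be Ricci-flat. Choose any symplectic form $\omega$ whose
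volume form $\frac12\omega\wedge\omega$ is that of $G$, and define
\begin{equation}\label{gfromG}
g_{\mu\nu}=\omega_{\mu\alpha}\omega_{\nu\beta}G^{\alpha\beta}.
\end{equation}
Any isometric embedding of $g$ then has effective metric $G$ and $\sigma=0$. By
Theorem \ref{thm:eom}, it solves $S_{10}$, $S_{18}$ and $S_{\rm EH}$.

If $G$ is Lorentzian and analytic, choose local analytic coordinates with
$\sqrt G=1$ and set $\omega=dy^1\wedge dy^2+dy^3\wedge dy^4$. Then $g$ is also
Lorentzian and analytic. By Friedman's theorem \cite{Fr}, every analytic
Lorentzian four-metric has a local isometric embedding in $\R^{1,9}$. Thus every
analytic vacuum solution of general relativity is locally an exact solution of
the ten-matrix model $S_{10}$, with real Poisson structure and constant
$\sigma$.

\paragraph{The Schwarzschild geometry.}
Here a global solution can be written down. In Kruskal coordinates,
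\[
G=-A\,dv_+dv_-+r^2d\Omega^2,\qquad A=\frac{32m^3}re^{-r/2m},\qquad
v_+v_-=w(r):=\Big(1-\frac r{2m}\Big)e^{r/2m}.
\]
The form $\omega=\frac12r^2A\,dv_+\wedge dv_-+{\rm vol}_{S^2}$ is closed and has
the volume form of $G$. Equation \eqref{gfromG} gives
$g=b^2dv_+dv_-+r^{-2}d\Omega^2$ with $b=r^2\sqrt A$. With an ansatz similar to
Fronsdal's \cite{Fro}, set
\begin{equation}
x^\pm=b\,v_\pm,\qquad \vec x=\frac{\vec n}r,\qquad z^+=r,\qquad
z^-=-\int^r\!\big(bb'w'+wb'^2+r^{-4}\big)\,dr ,
\end{equation}
where $\vec n\in S^2$. Then $dx^+dx^-+dz^+dz^-+d\vec x^{\,2}=g$. This embeds the
entire Kruskal manifold in $\R^{2,5}$ as an exact solution with $\sigma=0$. For
the present actions, the conflict between self-duality and constant $\sigma$
found in \cite{BS2,BS3} does not arise, because self-duality is not needed.

\section{Concluding remarks}

Curvature actions for the effective metric can be written exactly in terms of
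commutators, for all non-degenerate Poisson structures. At the two-derivative
level, Theorem \ref{thm:class} determines which of them are polynomial. In four
dimensions the first is Brans-Dicke gravity at order $X^{10}$, and pure Einstein
gravity for a rescaled metric first appears at order $X^{18}$.

Several questions are not addressed by these results. The actions are added to
the model by hand, and we have not shown that they are induced in the IKKT
model. The solutions of Section \ref{sec:eom} are those of the curvature actions
without the Yang-Mills term. That term depends on $g$, and if it is included
these solutions persist only when $\Box_Gx^a=0$. With a massless dilaton,
$\omega_{\rm BD}=3/8$ is excluded by solar system tests, so that a realistic
model based on $S_{10}$ needs a potential. Finally, for $D=10$ no embedding is
free, and \eqref{eom} may have solutions with $Z_{\mu\nu}\neq0$.

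\appendix
\section{Derivation of \eqref{S10}}

Let $n=2$, and let $T_a$ be the matrix $(T_a)_{bc}=T_{abc}$. We abbreviate
\begin{align*}
A_0&=c_1T_{abc}T^{abc}, & A_1&=H^{ab}T_{acd}T_b{}^{cd}, & A_2&=-\tr(HT_aT^a),\\
B_0&=c_1J_aJ^a, & B_1&=H^{ab}J_aJ_b, & B_2&=H^{ab}T_{abc}J^c,\\
B_3&=J_a\Th^{ab}\cD_bc_1, & C_1&=|\cD c_1|^2, & C_2&=\tr(\Th T_a\Th T^a),\\
C_3&=\tr(\Th M_a\Th M^a).
\end{align*}
The Jacobi identity reads $M_a-M_a^T=T_a$. Equivalently,
\begin{equation}\label{jac}
Y^{ac}T_{cab}=\tfrac12Y^{ac}T_{bac}\qquad\text{for any antisymmetric }Y .
\end{equation}
Together with $\tr(\Th T_a)=-\cD_ac_1$, it implies
\begin{equation}\label{aux}
\begin{gathered}
\tr(\Th M_a)=-\tfrac12\cD_ac_1,\qquad
\tr(\Th M_a\Th T^a)=\tfrac12C_2,\\
c_1\tr(M_aM^a)=\tfrac12A_0,\qquad
\tr(HM_aM^a)=\tfrac12A_1,\\
\cD_aH^{ab}=-\tfrac12\cD^bc_1-\Th^{bc}J_c .
\end{gathered}
\end{equation}
We also have $\tr M_a=-J_a$ and $\tr(HM_a)=-H^{bc}T_{bca}$.

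\paragraph{The terms $I_1$, $I_2$, $I_3$.}
Since $\chi_1(\Th)=H+c_1$,
\begin{equation}
I_1=A_0+A_1 .
\end{equation}
For two-forms one has
$|\alpha\wedge\beta|^2=|\alpha|^2|\beta|^2+\langle\alpha,\beta\rangle^2
-\tr(\alpha^2\beta^2)$, where $|\alpha|^2=\frac12\alpha_{ab}\alpha^{ab}$.
Applying this to $\cD_aN=\Th\wedge T_a$ gives
\begin{equation}
I_2=\tfrac12A_0+A_2+\tfrac14C_1 .
\end{equation}
Newton's formula for $e_4$ in terms of traces of powers yields
\begin{align*}
\pa_s^2e_4(\Th+sM)\big|_{s=0}
={}&c_1(\tr M)^2-c_1\tr M^2+(\tr\Th M)^2+2\tr M\,\tr(HM)\\
&-2\tr(HM^2)-\tr(\Th M\Th M).
\end{align*}
By \eqref{aux},
\begin{equation}
I_3=-\tfrac12A_0-A_1+B_0+2B_2+\tfrac14C_1-C_3 .
\end{equation}

\paragraph{The term $I_4$.}
With $Y=\Th H+c_1\Th$, we have
\[
I_4=Y^{da}\{\Th_{ab},\Th^b{}_d\}+\Th^{da}H^{bc}\{\Th_{ab},\Th_{cd}\}.
\]
We use $\{\Th_{ab},\cdot\}=[\cD_a,\cD_b]$ and integrate by parts. By
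\eqref{jac}, the first term is
$\simeq-J_d\,\cD_aY^{da}+\frac12\tr(\cD_bY\,T^b)$, where
\begin{align*}
J_d\,\cD_aY^{da}&=-B_0-B_1-B_2+\tfrac12B_3,\\
\tr(\cD_bY\,T^b)&=-A_0-2A_2-C_1+C_2 .
\end{align*}
The second term is
$\simeq-\cD_a(\Th^{da}H^{bc})T_{bcd}+\cD_b(\Th^{da}H^{bc})T_{acd}$. Here
\begin{align*}
\cD_a(\Th^{da}H^{bc})T_{bcd}
&=-B_2+\tr(\Th M_b\Th T^b)+\tr(\Th M_c\Th M^c)=-B_2+\tfrac12C_2+C_3,\\
\cD_b(\Th^{da}H^{bc})T_{acd}
&=-\tfrac12A_1+\tr(\Th M_c)\,\cD_bH^{bc}
=-\tfrac12A_1+\tfrac14C_1-\tfrac12B_3 .
\end{align*}
In the sum $C_2$ cancels, and
\begin{equation}
I_4\simeq-\tfrac12A_0-\tfrac12A_1-A_2+B_0+B_1+2B_2-B_3-\tfrac14C_1-C_3 .
\end{equation}
Collecting the four results,
\begin{equation}\label{L10}
L\simeq B_0-\tfrac12A_0+2B_2-A_1+\tfrac12B_1-C_3-\tfrac12B_3+\tfrac18C_1 ,
\end{equation}
which is the integrand of \eqref{S10}.

\paragraph{A check.}
Consider \eqref{family} with $t=1$ and $\varphi=s\,y^1$. The only non-zero
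components of $T_{abc}$ are $T_{223}=-T_{232}=\ddot\psi$. One finds
\begin{gather*}
B_0=\tfrac12A_0,\qquad 2B_2=A_1,\qquad B_1=-(1+\dot\psi^2)\ddot\psi^2,\\
C_3=\tfrac14C_1=-\tfrac12B_3=\dot\psi^2\ddot\psi^2 .
\end{gather*}
The right-hand side of \eqref{L10} is then $-\frac12\ddot\psi^2$. This agrees
with \eqref{red} for $f=\Delta$ and $\kappa=\frac32\Delta$, which was computed
directly from the metric.

\end{document}
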